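\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cla}[theorem]{Claim}

\begin{document}

\title[Forests are the least connected bridge-alterable class]
{A short proof that forests are the least connected bridge-alterable class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of labelled graphs is \emph{bridge-alterable} if adding or deleting a
bridge never affects membership. Addario-Berry, McDiarmid and Reed, and
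independently Kang and Panagiotou, proved that a uniformly random $n$-vertex
graph from such a class is connected with probability at least
$(1-o(1))e^{-1/2}$. We give a short proof, based on exchanging one edge for
another. It shows that, for every $n$, this probability is at least the
probability that a uniformly random forest on $n$ vertices is connected.
\end{abstract}

\maketitle

\section{Introduction}

A class $\cA$ of graphs on $[n]=\{1,\ldots,n\}$ is \emph{bridge-addable} if it
is closed under adding an edge between two different components. It is
\emph{bridge-alterable} if it is also closed under deleting \emph{bridges},
that is, edges which lie on no cycle. Every bridge-addable class that is closed
under deleting edges is bridge-alterable. Forests, planar graphs and
triangle-free graphs are examples.

McDiarmid, Steger and Welsh~\cite{msw05} proved that a uniformly random member
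of a bridge-addable class is connected with probability at least $e^{-1}$. For
a uniformly random forest $\bF_n$ on $[n]$, R\'enyi~\cite{renyi} had shown in
1959 that
\begin{equation}\label{eq:renyi}
  \p{\bF_n\text{ is connected}}\to e^{-1/2}\qquad\text{as }n\to\infty,
\end{equation}
and it was conjectured in~\cite{msw06} that no bridge-addable class is
asymptotically less likely to be connected. After progress by Balister,
Bollob\'as and Gerke~\cite{bbg08}, the bridge-alterable case was settled by
Addario-Berry, McDiarmid and Reed~\cite{amr}, and independently by Kang and
Panagiotou~\cite{kp}.

\begin{theorem}[\cite{amr,kp}]\label{thm:main}
For every $\eps>0$ there is an $n_0$ with the following property. If
$n\ge n_0$ and $\bG$ is chosen uniformly from a non-empty bridge-alterable
class of graphs on $[n]$, then
\[
  \p{\bG\text{ is connected}}\ge(1-\eps)e^{-1/2}.
\]
\end{theorem}

Chapuy and Perarnau~\cite{cp} later proved the whole conjecture, by a
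considerably longer argument. Our purpose is to give a simple proof of
Theorem~\ref{thm:main}. We do this by proving the following exact inequality,
which with~\eqref{eq:renyi} gives Theorem~\ref{thm:main} at once.

\begin{theorem}\label{thm:exact}
Let $n\ge1$, and let $\bG$ be chosen uniformly from a non-empty
bridge-alterable class $\cA$ of graphs on $[n]$. Then
\[
  \p{\bG\text{ is connected}}\ge\p{\bF_n\text{ is connected}}.
\]
\end{theorem}

This inequality was conjectured for all bridge-addable classes
in~\cite{bbg10,amr}. As far as we know, the bridge-alterable case is new.

The closest earlier work, and the simplest proof of Theorem~\ref{thm:main} that
we know of, is by McDiarmid~\cite{mcd}. Like~\cite{amr,kp}, he passes to random
forests on $t\le n$ weighted vertices. He then combines two lower bounds on the
probability of connectedness. The first, $e^{-t/n}$, serves for small $t$ and
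comes from a double-counting lemma of~\cite{amr}. The second,
$\p{\bF_t\text{ is connected}}$, serves for large $t$ and comes from the
weighted Cayley formula and Jensen's inequality. He arrives at the bound
$\min_{0.48n\le t\le n}\p{\bF_t\text{ is connected}}$, and
Theorem~\ref{thm:main} follows by~\eqref{eq:renyi}.

Our argument needs no weighted forests, no formula for the number of trees, no
convexity and no division into ranges. It shows that forcing a random forest to
contain one more pendant edge can only make it more likely to be connected.
The resulting induction has a precedent in~\cite{kp}, where forests with two
components are counted by an induction that merges weighted vertices. Here all
forests are treated together, whatever their number of components.

Section~\ref{sec:reduction} recalls the standard reduction to forests and
states the key lemma. Section~\ref{sec:claim} contains the induction, and
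Section~\ref{sec:lemma} proves the lemma. The only result we quote
is~\eqref{eq:renyi}, and the concluding remarks include a brief proof of the
half of it that we use.

\section{A reduction to forests}\label{sec:reduction}

We identify a graph on $[n]$ with its set of edges.

\begin{dfn}
For a forest $S$ on $[n]$, let $\cF(S)$ be the set of forests on $[n]$ that
contain $S$, and let $p(S)$ be the proportion of them that are connected.
\end{dfn}

In particular $p(\emptyset)=\p{\bF_n\text{ is connected}}$. We shall prove:

\begin{cla}\label{cla:forest}
Every forest $S$ on $[n]$ satisfies $p(S)\ge p(\emptyset)$.
\end{cla}

The deduction of Theorem~\ref{thm:exact} is the reduction of Balister,
Bollob\'as and Gerke~\cite[Lemma~2.1]{bbg08}, a form of which also opens the
proofs in~\cite{amr,kp,mcd}.

\begin{proof}[Proof of Theorem~\ref{thm:exact} assuming Claim~\ref{cla:forest}]
For a bridgeless graph $G$ on $[n]$, let $[G]$ be the set of graphs that become
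$G$ when all their bridges are deleted. These sets partition the graphs on
$[n]$. Since bridges can be deleted or restored one at a time, $\cA$ is a union
of some of them.

Fix $G$, and form a forest $S$ by choosing a spanning tree in each component of
$G$. The members of $[G]$ are the graphs $G\cup B$, where $B$ is a set of edges
between different components of $G$ that forms no cycle (not even a pair of
parallel edges) when these components are contracted. The members of $\cF(S)$
are the graphs $S\cup B$ for exactly the same sets $B$. Also, $G\cup B$ is
connected if and only if $S\cup B$ is. So the proportion of connected graphs in
$[G]$ is $p(S)\ge p(\emptyset)$. Now average over the sets $[G]$ that make
up~$\cA$.
\end{proof}

Claim~\ref{cla:forest} comes from the following correlation inequality.

\begin{lemma}\label{lem:key}
Let $S$ be a forest on $[n]$, let $v$ be an isolated vertex of $S$, and let
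$u\ne v$ be another vertex. If $\bF$ is uniform on $\cF(S)$, then
\[
  \p{uv\in\bF}\le\p{uv\in\bF\mid\bF\text{ is connected}}.
\]
\end{lemma}

\section{Proof of Claim~\ref{cla:forest} assuming Lemma~\ref{lem:key}}
\label{sec:claim}

Let $S$ be a forest with at least one edge, and let $v$ be a leaf of $S$, with
neighbour $u$. Then $v$ is isolated in $S-uv$. Let $\bF$ be uniform on
$\cF(S-uv)$. Given that $uv\in\bF$, it is uniform on $\cF(S)$. By Bayes' rule
and Lemma~\ref{lem:key},
\[
  p(S)=\p{\bF\text{ is connected}\mid uv\in\bF}
  \ge\p{\bF\text{ is connected}}=p(S-uv).
\]
The claim follows by induction on the number of edges of $S$.\qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}

We first find the probability that a random tree contains a given edge. The
answer is classical, being a consequence of the weighted Cayley
formula~\cite[Theorem~6.1]{moon}, but it is quick to obtain directly.

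\begin{lemma}\label{lem:tree}
Let $S$ be a forest on a set of $m$ vertices. Let $u$ and $x$ lie in different
components of $S$, with $a$ and $b$ vertices respectively. If $\bT$ is uniform
among the trees on these $m$ vertices that contain $S$, then
\[
  \p{ux\in\bT}=\frac1m\Bigl(\frac1a+\frac1b\Bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of these trees. Let $\cD$ be the set of forests
$D\supseteq S$ with exactly two components, $D_u\ni u$ and $D_x\ni x$. Adding
the edge $ux$ shows that $\p{ux\in\bT}=|\cD|/N$.

Let $A$ be the component of $u$ in $S$. Given $D\in\cD$, we obtain a tree
containing $S$ by joining any vertex of $A$ to any vertex of $D_x$. Each of the
$N$ trees arises exactly once in this way, the added edge being the one by
which its path from $u$ to $x$ leaves $A$. Hence, writing $|D_x|$ for the
number of vertices of $D_x$, we have $N=a\sum_{D\in\cD}|D_x|$. By symmetry
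$N=b\sum_{D\in\cD}|D_u|$. Since $|D_u|+|D_x|=m$, it follows that
$N/a+N/b=m|\cD|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $A$ and $C$ be the vertex sets of the components of $u$ in $S$ and in $\bF$
respectively, and put $\gamma=1+1/|A|$. Given $C$, the restriction of $\bF$ to
$C$ is uniform among the trees on $C$ that contain the restriction of $S$. So
Lemma~\ref{lem:tree} gives, for $x\in C\setminus A$,
\begin{equation}\label{eq:cond}
  \p{ux\in\bF\mid C}\le\frac{\gamma}{|C|},\qquad\text{with equality if }x=v.
\end{equation}
Taking $C=[n]$, we see that our task is to prove $\p{uv\in\bF}\le\gamma/n$.

For each vertex $x\notin A$, exchanging the edges $uv$ and $ux$ gives
\begin{equation}\label{eq:swap}
  \p{uv\in\bF,\ x\notin C}=\p{ux\in\bF,\ v\notin C}.
\end{equation}
Indeed, neither edge is in $S$, and deleting the named edge maps either event
bijectively onto the set of forests in $\cF(S)$ in which $u$, $v$ and $x$ lie
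in three different components. (If $x=v$, all three sets are empty.)

Now write $n=|C|+(n-|C|)$, and apply first~\eqref{eq:swap} and
then~\eqref{eq:cond}:
\begin{align*}
  n\,\p{uv\in\bF}
  &=\E\bigl[\,|C|\,\mathbf 1_{\{uv\in\bF\}}\bigr]
     +\sum_{x\notin A}\p{uv\in\bF,\ x\notin C}\\
  &=\E\bigl[\,|C|\,\mathbf 1_{\{uv\in\bF\}}\bigr]
     +\sum_{x\notin A}\p{ux\in\bF,\ v\notin C}\\
  &\le\gamma\,\p{v\in C}
     +\E\Bigl[\,|C\setminus A|\,\frac{\gamma}{|C|}\,
        \mathbf 1_{\{v\notin C\}}\Bigr]
  \;\le\;\gamma.\qedhere
\end{align*}
\end{proof}

The proofs of Theorems~\ref{thm:exact} and~\ref{thm:main} are now complete.

\section{Concluding remarks}

Like McDiarmid~\cite{mcd}, we took the constant $e^{-1/2}$ from R\'enyi's
theorem. Only the lower bound in~\eqref{eq:renyi} is needed, and a reader who
prefers to quote nothing can recover it from Lemma~\ref{lem:tree} in two steps.
Neither step is new. The first is the method of Liu and Chow~\cite{lc} (see
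also~\cite{rsw}), and the second follows~\cite[Section~3]{amr}.

Let $f_k(m)$ be the number of forests on $[m]$ with $k$ components. In a forest
with two components, consider the component avoiding vertex $1$. By adding the
edge $1x$, we match the forests in which this component contains a given vertex
$x$ with the trees containing $1x$. In the same way, we match those in which it
contains a given edge $xy$ with the trees containing both $1x$ and $xy$. By
Lemma~\ref{lem:tree}, these trees form proportions $\frac2m$ and
$\frac2m\cdot\frac3{2m}$ of all trees. The component has one more vertex than
it has edges, so
\begin{equation}\label{eq:two}
  \frac{f_2(m)}{f_1(m)}=(m-1)\frac2m-\binom{m-1}{2}\frac3{m^2}
  =\frac{(m-1)(m+6)}{2m^2}\le\frac12+\frac5{2m}.
\end{equation}

Next fix $k\ge1$. Consider the pairs $(U,R)$ in which $U\subseteq[n]$ and $R$
is a forest on $[n]\setminus U$ with $k-1$ components, each having fewer than
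$|U|$ vertices. In every such pair $|U|\ge n/k$. A forest on $[n]$ with $k+1$
components gives at least $k$ of these pairs, by taking $U$ to be the union of
a fixed largest component and any other one. A forest with $k$ components gives
at most one pair in which $U$ is a component. So by~\eqref{eq:two},
\[
  kf_{k+1}(n)\le\sum_{(U,R)}f_2(|U|)
  \le\Bigl(\frac12+\frac{5k}{2n}\Bigr)\sum_{(U,R)}f_1(|U|)
  \le\frac5{2n}\Bigl(\frac n5+k\Bigr)f_k(n).
\]
For $n\ge3$, the binomial series now yields the required bound:
\[
  \frac1{\p{\bF_n\text{ is connected}}}
  =\sum_{k\ge0}\frac{f_{k+1}(n)}{f_1(n)}
  \le\sum_{k\ge0}\binom{n/5+k}{k}\Bigl(\frac5{2n}\Bigr)^k
  =\Bigl(1-\frac5{2n}\Bigr)^{-1-n/5}\longrightarrow e^{1/2}.
\]

Finally, the conjecture of~\cite{bbg10,amr} that Theorem~\ref{thm:exact} holds
for every bridge-addable class remains open, to our knowledge. By the reduction
in Section~\ref{sec:reduction}, it says that the connectedness of $\bF_n$ is
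non-negatively correlated with every increasing property of forests.
Claim~\ref{cla:forest} confirms this for the property of containing a given set
of edges.

\end{document}
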